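\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Eff}{\mathbf{Eff}}
\newcommand{\sEff}{\mathbf{sEff}}
\newcommand{\Sets}{\mathbf{Sets}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Rz}{Rz}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\Val}{Val}
\newcommand{\Eq}{\mathrm{Eq}}

\title[The effective topos and computable homotopy theory]{The effective topos as a model of computable homotopy theory}
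\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Quillen model structure on the effective topos, with the objects $\nabla\{0,\dots,n\}$ as simplices, and we determine its homotopy theory: it is equivalent to that of the Kan complexes whose simplices are natural numbers and whose operations are computable. Each of these homotopy types is represented by an assembly, and the discrete reflection is the $0$-truncation. The resulting $\infty$-category is locally cartesian closed, has finite colimits, satisfies Church's thesis, and has enough univalent universes closed under the type formers. No large cardinals are needed.

We compare our model structure with the one of Frumin and Van den Berg. Their homotopy category contains ours as a proper coreflective subcategory, and therefore contains the classical homotopy category of finite complexes as a full subcategory.
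\end{abstract}

\maketitle

\section{Introduction}

In realizability every element of a set comes with the natural numbers that code it, and different elements may have a code in common. The pattern in which codes are shared has a shape. For instance, if three elements have the sets of codes
\[ \{0,1\}, \qquad \{1,2\}, \qquad \{2,0\}, \]
then any two of them share a code while all three do not, and one is tempted to draw a circle. Such objects live in Hyland's effective topos $\Eff$ \cite{Hyland}, and Van Oosten \cite{vOhtpy} showed that the picture can be taken seriously: he defined paths in $\Eff$ and found that the object of path components is the discrete reflection.

Frumin and Van den Berg \cite{FvdB} took up this idea with homotopy type theory in mind. Using the interval $\I=\nabla 2$, which has two points and one code, they put a model structure on a full subcategory $\Eff_f$ of $\Eff$ and interpreted type theory with function extensionality in it. They also computed one part of its homotopy category: the fibrant assemblies give the modest sets, and nothing of higher dimension. They left open whether any object of $\Eff_f$ has higher homotopy, whether there are higher inductive types, whether the discrete reflection can serve as a $0$-truncation, and whether there is a univalent universe of discrete types. Behind these lies a single question: which homotopy theory does the effective topos contain?

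The purpose of this paper is to show that it contains all of computable homotopy theory. Call a simplicial set \emph{numerical} if its simplices form an arbitrary set of natural numbers and there is an algorithm for its faces and degeneracies. It is a \emph{numerical Kan complex} if there is also an algorithm for filling horns. Numerical Kan complexes and computable maps form an $\infty$-category $\K$. On the other hand, every object $X$ of $\Eff$ has a singular complex $\Sing X$, whose object of $n$-simplices is $X^{\nabla\{0,\dots,n\}}$. We prove the following.

\begin{maintheorem}\leavevmode
\begin{enumerate}
\item The effective topos carries a proper model structure whose fibrations and weak equivalences are detected by $\Sing$.
\item Its $\infty$-category is equivalent to $\K$. Every object is weakly equivalent to an assembly, and the $0$-truncation is the discrete reflection.
\item $\K$ is locally cartesian closed and has finite colimits and a natural numbers object. Every map in $\K$ is classified by a univalent universe closed under these operations, and Church's thesis holds.
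\item The canonical functor $\Ho(\Eff_f)\to\Ho(\Eff)$ has a fully faithful left adjoint, and is not an equivalence.
\end{enumerate}
\end{maintheorem}

So $\Eff$ stands to computable Kan complexes as topological spaces stand to Kan complexes. Parts (1)--(3) concern a model structure with more weak equivalences than that of \cite{FvdB}, and part (4) relates the two. It implies that every finite complex is represented in $\Eff_f$, with exactly the classical homotopy classes of maps. We also show that the universal discrete fibration asked for in \cite{FvdB} does not exist. The universes in (3) take its place: the first one consists of the hyperarithmetical homotopy types, and the others are obtained by adding oracles.

Several realizability models of homotopy type theory have been found since \cite{FvdB}. They include Uemura's cubical assemblies \cite{Uemura} and their localisation by Swan and Uemura \cite{SU}, the path categories of Van den Berg \cite{vdB}, and the higher toposes of Awodey and Emmenegger \cite{AE}, of Anel, Awodey and Barton \cite{AAB} and of Maruyama \cite{Mar1,Mar2}. Modest Kan complexes were considered earlier by Stekelenburg \cite{Stek}. All of these add higher structure on top of realizability, by passing to groupoids or diagrams. Our theorem is of a different kind, as it finds the homotopy types among the objects which $\Eff$ already has. The price is that our universes, unlike those of \cite{Uemura,AAB}, are predicative.

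Many of our methods are borrowed. Detecting weak equivalences by a singular functor goes back to Quillen \cite{Quillen}, and the internal version follows Morel and Voevodsky \cite{MV}. The passage from points to realizers is a form of Dowker's theorem on relations \cite{Dowker}. Importing homotopy theory into a topos through geometric logic is the method of Joyal, Jardine and Beke \cite{Jardine,Beke}; we prove a version for $\Eff$ using the completeness argument known as the dynamical method \cite{CLR}. Our $\Pi$-types are obtained as in Gambino and Henry \cite{GH}, and our universes combine the arguments of \cite{HS,KL,Shulman} with a recursion-theoretic notion of smallness.

The contents of the paper are as follows. In Section 2 we prove the transfer principle on which everything else rests. In Section 3 we apply it to simplicial objects, and in Section 4 we build the model structure. Parts (2), (3) and (4) of the theorem are proved in Sections 5, 6 and 7, respectively.

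Our metatheory is {\bf ZFC}. Model categories are meant in Quillen's original sense, so only finite limits and colimits are required. Type theory is treated through its categorical semantics. We do not address strict stability under substitution, and universes are closed under the type formers up to equivalence.

\section{The effective topos}

In this section we fix our notation for $\Eff$ and show how classical theorems of a certain logical form can be transferred to it. For the basic facts we refer to \cite{vObook,HRR}.

\subsection{Projective and discrete objects}

We write objects of $\Eff$ as pairs $(X,\sim)$ with $[x\sim y]\subseteq\N$. The set $\Gamma X$ of global elements consists of those $x$ for which $[x\sim x]$ is inhabited, with $x$ and $y$ identified if $[x\sim y]$ is inhabited.

An \emph{assembly} is a set in which every element has an inhabited set of realizers; the assemblies are the $\neg\neg$-separated objects. An assembly is \emph{partitioned} if every element has exactly one realizer, and \emph{modest} if no number realizes two elements. We write $\nabla^n$ for the assembly on $[n]=\{0,\dots,n\}$ in which every element is realized by $0$, so that $\I=\nabla^1$.

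Partitioned assemblies are projective and closed under finite limits. Every object $(X,\sim)$ has a \emph{canonical cover} by the partitioned assembly of pairs $(x,r)$ with $r\in[x\sim x]$, realized by $r$.

An object is \emph{discrete} if it is a quotient of a subobject of $\N$. Equivalently, it has a presentation in which $[x\sim x]\cap[y\sim y]\neq\emptyset$ implies $x=y$. Discrete objects are closed under finite limits, subobjects, quotients and dependent products, and the discrete assemblies are the modest sets. The discrete reflection $X_d$ of an object $X$ is the coequalizer of $X^\I\rightrightarrows X$ \cite[Section 7.2]{FvdB}.

A \emph{numerical set} is a subset of $\N$, regarded as an assembly in which each number is its own only realizer. The maps between numerical sets are the restrictions of partial computable functions. The canonical cover of a modest set is the numerical set of its realizers.

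Although $\Eff$ lacks countable colimits, it has colimits of internal diagrams indexed by $\N$. Such a diagram is the same thing as a sequence of objects and maps for which the realizers witnessing that they are objects and maps can be computed from the index. We call these sequences \emph{uniform}. Likewise, a sequence of statements holds \emph{uniformly} if a realizer for each can be computed from its index. Suppose a construction is built from canonical covers and operations of the internal logic. Then realizers for its output are computed from realizers for its input by one fixed algorithm, and so iterating the construction gives a uniform sequence.

\subsection{A transfer principle}

\begin{definition}
By a \emph{geometric theory} we mean a computable many-sorted signature together with a computable list of axioms
\[ \forall \bar x\,\Big(\alpha(\bar x)\to\bigvee_{k}\exists\bar y\,\beta_k(\bar x,\bar y)\Big). \]
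Here $\alpha$ and the $\beta_k$ are finite conjunctions of atomic formulas, and the disjunction is a computable list, possibly empty or infinite. A \emph{model in $\Eff$} is a uniform interpretation of the signature in which the axioms hold uniformly, the disjunction being read as a quantifier over $k\in\N$.
\end{definition}

Concretely, for a model in $\Eff$ there is a single algorithm of the following kind. Its input is the number of an axiom, together with realizers for $\alpha(\bar x)$ and for the existence of $\bar x$. Its output is a number $k$, together with realizers for $\beta_k(\bar x,\bar y)$ and for the existence of $\bar y$, for some $\bar y$. The algorithm sees only the realizers and not $\bar x$.

\begin{proposition}\label{prop:points}
If $M$ is a model of a geometric theory in $\Eff$, then $\Gamma M$ is a model in $\Sets$, and $M^{\nabla^n}$ is a model in $\Eff$, uniformly in $n$.
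\end{proposition}
\begin{proof}
The first statement is clear from the description of $\Gamma$. For the second, note that
\begin{equation}\label{eq:power}
(X,\sim)^{\nabla^n}\cong(X^{n+1},\approx),\qquad [\bar x\approx\bar y]=\bigcap_{l\le n}[x_l\sim y_l],
\end{equation}
as one sees by comparing maps from partitioned assemblies into the two sides. Similarly, a realizer for an atomic formula in $M^{\nabla^n}$ is a common realizer for its $n+1$ components in $M$. So the algorithm for $M$ also works for $M^{\nabla^n}$.
\end{proof}

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\mathbb T$ and $\mathbb T'$ be geometric theories in the same signature and let $M$ be a model of $\mathbb T$ in $\Eff$. Suppose that $\mathbb T'$ holds in every model of $\mathbb T$ in $\Sets$ which admits a homomorphism to $\Gamma M$. Then $M$ is a model of $\mathbb T'$.
\end{theorem}
\begin{proof}
We replace function symbols by their graphs and treat equality as a relation symbol, adding the usual axioms to $\mathbb T$. Suppose we are given an axiom of $\mathbb T'$, with realizers for the existence of some $\bar a$ in $M$ and for the premise $\alpha(\bar a)$.

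We build a growing finite list of constants and atomic sentences, each with a number attached. We start with constants for $\bar a$, the conjuncts of $\alpha(\bar a)$, and the given realizers. In each step we take an instance of an axiom of $\mathbb T$ whose constants and premises are on the list, and run the algorithm for $M$ on the attached numbers. It returns some $k$ and some further numbers. We add fresh constants $\bar y$ and the conjuncts of $\beta_k$ to the list, with these numbers attached. The steps are scheduled so that every available instance is eventually treated.

By induction, and using choice, the constants can be interpreted as elements of $M$ in such a way that all attached numbers are realizers. Hence every step terminates. In the limit the constants, taken modulo the listed equalities, form a model of $\mathbb T$ in $\Sets$, and the interpretation is a homomorphism from this model to $\Gamma M$. By assumption some disjunct of the given axiom of $\mathbb T'$ holds of $\bar a$ in this model, and so its witnesses appear on the list at a finite stage. We wait for such a stage and return the number of the disjunct with the attached numbers.

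This procedure used only the number of the axiom and the given realizers. So it is an algorithm showing that $M$ is a model of $\mathbb T'$.
\end{proof}

The homomorphism to $\Gamma M$ will play no role until Section \ref{sec:comparison}.

Finite limits, finite colimits, images and colimits of uniform sequences can all be characterised by geometric axioms. We call a construction \emph{geometric} if it is assembled from these in a computable way. In applying the theorem we may refer to such constructions, by adding sorts for them to the signature and their defining axioms to $\mathbb T$. The words ``by transfer'' will mean that we do this and then quote the corresponding classical fact.

\section{Simplicial objects in $\Eff$}

In this section we define fibrations and weak equivalences of simplicial objects and study the singular complex.

\subsection{Fibrations and weak equivalences}

Let $\sEff$ be the topos of internal simplicial sets in $\Eff$, that is, of uniform diagrams $\Delta^{\mathrm{op}}\to\Eff$. Objects of $\Eff$ are regarded as constant simplicial objects. We call $K\in\sEff$ discrete, modest or partitioned if $\sum_nK_n$ is. For a finite simplicial set $A$ we write $K(A)\in\Eff$ for the object of maps $A\to K$, which is a finite limit of the $K_n$. For $K,L\in\sEff$ we write $\Map(K,L)$ for the ordinary simplicial set $\Hom(K\times\Delta^\bullet,L)$.

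\begin{definition}
A map $f:K\to L$ in $\sEff$ is a \emph{fibration} if the maps
\[ K_n\to K(\Lambda^n_i)\times_{L(\Lambda^n_i)}L_n\qquad(n\geq 1,\ i\le n) \]
are epimorphisms, uniformly in $n$ and $i$. The sum of their codomains is the \emph{object of lifting problems}. \emph{Trivial fibrations} are defined in the same way, using $\partial\Delta^n$ for $n\ge0$. Finally, $f$ is a \emph{weak equivalence} if the mapping path fibration
\[ \Ex^\infty K\times_{\Ex^\infty L}(\Ex^\infty L)^{\Delta^1}\to\Ex^\infty L \]
is a trivial fibration.
\end{definition}

Kan's functor $\Ex^\infty$ is a geometric construction. So all three notions are expressed by geometric axioms, and in $\Sets$ they have their usual meaning. They also make sense in the internal logic, and a map over a constant object is a weak equivalence precisely when, internally, all its fibres are.

\begin{proposition}\label{prop:basic}
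The following hold in $\sEff$.
\begin{enumerate}
\item Weak equivalences satisfy 2-out-of-3, are closed under retracts, include the simplicial homotopy equivalences, and induce isomorphisms on $\pi_0$.
\item A map is a trivial fibration if and only if it is a fibration and a weak equivalence.
\item Weak equivalences are stable under pullback along fibrations and under pushout along monomorphisms.
\item The Leibniz exponential of an inclusion of finite simplicial sets and a fibration is a fibration. It is trivial if one of the two maps is a weak equivalence.
\item A map of bisimplicial objects which is uniformly a trivial fibration in each row induces a weak equivalence on diagonals.
\end{enumerate}
\end{proposition}
\begin{proof}
In each implication both the hypothesis and the conclusion are geometric, and the implication is true for simplicial sets. So it follows by transfer.
\end{proof}

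In the same way one sees that a map between fibrant objects is a weak equivalence if and only if it induces isomorphisms on $\pi_0$ and, uniformly, on all internal homotopy groups.

\subsection{The singular complex}

The objects $\nabla^n$ form a uniform cosimplicial object. So there is an adjunction $|{-}|\dashv\Sing$ between $\sEff$ and $\Eff$, given by
\[ |K|=\int^{n}K_n\times\nabla^n,\qquad(\Sing X)_n=X^{\nabla^n}. \]
By \eqref{eq:power}, an $n$-simplex of $\Sing X$ is a list of $n+1$ elements of $X$ with a common realizer.

\begin{proposition}\label{prop:sing}
The functor $\Sing$ preserves all geometric constructions, and it sends discrete objects to constant simplicial objects.
\end{proposition}
\begin{proof}
The first statement is Proposition \ref{prop:points}, applied to the defining axioms of the construction. The second follows from \eqref{eq:power} and the presentation of discrete objects recalled above.
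\end{proof}

\begin{proposition}\label{prop:unit}
If $K\in\sEff$ is discrete, then the unit $K\to\Sing|K|$ is a weak equivalence. Moreover, $|{-}|$ preserves monomorphisms between discrete objects.
\end{proposition}
\begin{proof}
Put $C^n=\Sing\nabla^n$. By Proposition \ref{prop:sing},
\[ \Sing|K|\cong\int^nK_n\times C^n, \]
and the unit is induced by the map of cosimplicial objects $\Delta^\bullet\to C^\bullet$. Since $C^n_m$ is the $(m+1)$-fold product of $\nabla^n$, the maps $C^n\to1$ are uniformly trivial fibrations. Also, the two cofaces $C^0\to C^1$ have empty equalizer.

Classically, a cosimplicial simplicial set with the latter property is Reedy cofibrant \cite[X.4.2]{BK}, so the coend with it preserves monomorphisms. Moreover, a levelwise weak equivalence between Reedy cofibrant cosimplicial simplicial sets induces a weak equivalence on the coends with any $K$. Both statements now follow by transfer, using $|K|=(\Sing|K|)_0$.
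\end{proof}

\section{A model structure}

In this section we construct model structures on $\Eff$ and on $\sEff$. The two proofs are the same, so we let $\mathcal E$ be one of these categories. We let $F\dashv S$ be $|{-}|\dashv\Sing$ in the first case and the identity adjunction in the second.

\begin{definition}
A map $f$ in $\mathcal E$ is a \emph{fibration}, a \emph{trivial fibration} or a \emph{weak equivalence} if $Sf$ is one. It is a \emph{cofibration} if it has the left lifting property with respect to the trivial fibrations.
\end{definition}

\subsection{Two factorisations}

A \emph{cell extension} is a pushout of a map of the form
\[ F\Big(\sum_{p\in P}\partial\Delta^{n(p)}\Big)\to F\Big(\sum_{p\in P}\Delta^{n(p)}\Big), \]
where $P$ is a partitioned assembly with a map $n:P\to\N$. A map is \emph{cellular} if it is the composite of a uniform sequence of cell extensions, the attaching data being uniform as well. Using horns in place of boundaries we obtain \emph{horn extensions} and \emph{anodyne} maps.

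\begin{lemma}\label{lem:lifting}
Cellular maps are cofibrations, and anodyne maps have the left lifting property with respect to fibrations.
\end{lemma}
\begin{proof}
A square from the displayed map to a map $f$ is a map from $P$ to the object of lifting problems for $Sf$. If $f$ is a trivial fibration, then the square has a filler, because $P$ is projective. A realizer for this filler is computed from a realizer for the square and the algorithm witnessing that $Sf$ is a trivial fibration. So for a cellular map the fillers, chosen one stage after another, form a uniform sequence and induce a map on the colimit. The argument for anodyne maps is the same.
\end{proof}

\begin{lemma}\label{lem:factor}
Every map factors as a cellular map followed by a trivial fibration, and as an anodyne map followed by a fibration.
\end{lemma}
\begin{proof}
Given $X\to Y$, put $X_0=X$. Let $P_k$ be the canonical cover of the object of lifting problems for $SX_k\to SY$. Let $X_k\to X_{k+1}$ be the corresponding cell or horn extension, with its induced map to $Y$. This is a uniform sequence, so it has a colimit $X_\infty$.

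The functor $S$ preserves this colimit. A lifting problem for $SX_\infty\to SY$ involves finitely many simplices and equations, so internally it comes from some stage $k$. As $P_k$ is a cover, it has a solution at stage $k+1$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
Cellular maps are monomorphisms, and anodyne maps are weak equivalences.
\end{lemma}
\begin{proof}
Suppose $\mathcal E=\Eff$. The first statement holds because the maps $|\partial\Delta^n|\to\nabla^n$ are uniformly monic by Proposition \ref{prop:unit}.

For the second we apply that proposition to $\sum_{n,i}\Lambda^n_i\to\sum_{n,i}\Delta^n$. It shows that the maps $\Sing|\Lambda^n_i|\to\Sing\nabla^n$ are monic weak equivalences, uniformly in $n$ and $i$. By Proposition \ref{prop:sing}, the functor $\Sing$ sends an anodyne map to the composite of a uniform sequence of pushouts of maps
\[ \sum_{n,i}\Sing P_{n,i}\times\Sing|\Lambda^n_i|\to\sum_{n,i}\Sing P_{n,i}\times\Sing\nabla^n. \]
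Classically, monic weak equivalences are stable under products with an object, sums, pushouts and sequential composites. So the composite is a weak equivalence by transfer.

For $\mathcal E=\sEff$ the same argument applies to the inclusions $\partial\Delta^n\to\Delta^n$ and $\Lambda^n_i\to\Delta^n$ themselves.
\end{proof}

\begin{theorem}\label{thm:model}
The classes defined above form proper model structures on $\Eff$ and on $\sEff$. The second is simplicial, and $|{-}|\dashv\Sing$ is a Quillen adjunction.
\end{theorem}
\begin{proof}
Proposition \ref{prop:basic} gives 2-out-of-3 and closure of the weak equivalences under retracts, and it identifies the trivial fibrations. Fibrations and cofibrations are clearly closed under retracts. The three lemmas give both factorisations.

If a cofibration is a weak equivalence, we factor it as an anodyne map followed by a fibration. That fibration is trivial by 2-out-of-3. So the cofibration is a retract of the anodyne map, and it lifts against all fibrations. This proves that we have a model structure.

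In the same way every cofibration is a retract of a cellular map, and hence monic. Since $S$ preserves pullbacks and pushouts, properness follows from Proposition \ref{prop:basic}(3). The model structure on $\sEff$ is simplicial by Proposition \ref{prop:basic}(4), and $\Sing$ is a right Quillen functor by definition.
\end{proof}

\subsection{Numerical simplicial sets}

\begin{definition}
An object $K$ of $\sEff$ is a \emph{numerical simplicial set} if $\sum_nK_n$ is a numerical set. It is a \emph{numerical Kan complex} if it is also fibrant.
\end{definition}

These are the notions from the introduction, and the maps between such objects are the computable simplicial maps. Numerical simplicial sets are closed under finite limits. Equality of simplices in them is decidable, and so it is decidable whether a simplex is degenerate.

\begin{lemma}\label{lem:cofibrant}
Let $A\to B$ be a levelwise complemented monomorphism in $\sEff$, uniformly in the level. If $B$ is partitioned and degeneracy in $B$ is decidable, then $A\to B$ is cellular. In particular, numerical simplicial sets are cofibrant.
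\end{lemma}
\begin{proof}
The non-degenerate $n$-simplices outside $A$ form a partitioned assembly $P_n$. We add predicates for the complement of $A$ and for non-degeneracy to the signature. By transfer, the $n$-skeleton of $B$ relative to $A$ arises from the previous one by attaching $P_n\times\Delta^n$ along $P_n\times\partial\Delta^n$, and $B$ is the colimit of these skeleta.
\end{proof}

From now on such monomorphisms are simply called \emph{complemented}.

\begin{lemma}\label{lem:numfactor}\leavevmode
\begin{enumerate}
\item A map of numerical simplicial sets factors, through a numerical simplicial set, as an anodyne map followed by a fibration.
\item For every modest $K\in\sEff$ there is a trivial fibration $QK\to K$ with $QK$ numerical.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the construction of Lemma \ref{lem:factor}, applied in the second case to $0\to K$. At each stage the object of lifting problems is modest, so its canonical cover is numerical. Each extension therefore adds a numerical summand in every degree. A simplex of the colimit is coded by the stage at which it appears and its code at that stage.
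\end{proof}

It will be useful to observe that the simplices constructed in this proof are finite terms. They are built from simplices of the given objects in case (1) and from realizers of simplices of $K$ in case (2). Each is subject to finitely many equations between faces.

\section{Homotopy types in $\Eff$}

In this section we identify the $\infty$-category $\Eff_\infty$ obtained from $\Eff$ by inverting the weak equivalences (Theorem \ref{thm:main}), and we draw some consequences.

Let $\K$ be the $\infty$-category given by the numerical Kan complexes and the mapping spaces $\Map(K,L)$. We use two general facts, both valid for model categories in Quillen's sense. The $\infty$-category of a simplicial model category is given by its fibrant and cofibrant objects and their mapping spaces \cite{DK}, and a Quillen adjunction induces an adjunction of $\infty$-categories \cite{MG}. By the first fact and Lemmas \ref{lem:cofibrant} and \ref{lem:numfactor}, $\K$ is equivalent to the full subcategory of $\sEff_\infty$ on the numerical simplicial sets.

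\subsection{The simplicial set of realizers}

\begin{definition}
For an object $(X,\sim)$ of $\Eff$, let $\Rz(X)_p$ be the set of matrices $r=(r_{ij})_{i,j\le p}$ of natural numbers for which there exist $x_0,\dots,x_p\in X$ with
\[ r_{ij}\in[x_i\sim x_j]\quad\text{for all }i,j\le p. \]
We call such a list $x_0,\dots,x_p$ a \emph{witness} for $r$. With the operators $(r\alpha)_{ij}=r_{\alpha(i)\alpha(j)}$, this is a numerical simplicial set.
\end{definition}

The singular complex consists of points with a common realizer, while $\Rz(X)$ consists of realizers with a common point. As in Dowker's theorem, these give the same homotopy type.

\begin{proposition}\label{prop:dowker}
There is a zigzag of weak equivalences between $\Rz(X)$ and $\Sing X$.
\end{proposition}
\begin{proof}
Let $D_{p,q}$ be the partitioned assembly of tuples $(r,x^0,\dots,x^q)$ in which $r\in\Rz(X)_p$ and every $x^l=(x^l_0,\dots,x^l_p)$ is a witness for $r$. Such a tuple is realized by $r$. This is a bisimplicial object, with maps
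\[ \Rz(X)_p\longleftarrow D_{p,q}\longrightarrow(\Sing X)_q \]
sending a tuple to $r$ and to $(x^0_0,\dots,x^q_0)$. The second map is invariant under the operators in the variable $p$, because $r_{0i}$ realizes $x^l_0\sim x^l_i$ for all $l$.

For fixed $p$, the object $D_{p,\bullet}$ is the \v Cech nerve of the epimorphism $D_{p,0}\to\Rz(X)_p$. So it maps to the constant object $\Rz(X)_p$ by a trivial fibration.

For fixed $q$, the map from $D_{\bullet,q}$ to the constant object $(\Sing X)_q=(X^{q+1},\approx)$ is a trivial fibration as well. In dimension $0$ we are given a realizer for $\bar x\approx\bar x$, and we take it as $r_{00}$. In dimension $1$ we are given two vertices $(r_{00},\bar x_0)$ and $(r_{11},\bar x_1)$ and a realizer for $\bar x_0\approx\bar x_1$. We take this realizer as $r_{01}$ and compute $r_{10}$ by symmetry. In higher dimensions every boundary has a unique filler, since each entry of $r$ involves at most two vertices.

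These arguments are uniform in $p$ and $q$. So by Proposition \ref{prop:basic}(5) both maps induce weak equivalences from the diagonal of $D$.
\end{proof}

\begin{theorem}\label{thm:main}
The singular complex induces an equivalence of $\infty$-categories $\Eff_\infty\simeq\K$, with inverse $|{-}|$.
\end{theorem}
\begin{proof}
Let $X$ be fibrant. Since $\Rz(X)$ is cofibrant and $\Sing X$ is fibrant, Proposition \ref{prop:dowker} yields a weak equivalence $g:\Rz(X)\to\Sing X$. Its transpose $\hat g:|\Rz(X)|\to X$ represents the derived counit at $X$. Now $g$ is the composite of the unit and $\Sing\hat g$, so $\hat g$ is a weak equivalence by Proposition \ref{prop:unit} and 2-out-of-3.

Hence the right adjoint $\Eff_\infty\to\sEff_\infty$ is fully faithful. Its essential image is contained in $\K$ by Proposition \ref{prop:dowker}, and contains $\K$ by Proposition \ref{prop:unit}.
\end{proof}

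So although $\Eff$ is a large category, it has only continuum many homotopy types, and only countably many homotopy classes of maps between any two of them.

\subsection{Assemblies and finite complexes}

The assemblies in $\Eff_f$ have no higher homotopy \cite[Section 7.2]{FvdB}. For arbitrary assemblies the opposite is true.

\begin{proposition}\label{prop:assemblies}
Every object of $\Eff$ is weakly equivalent to a cofibrant assembly.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main} it suffices to treat $|K|$ for numerical $K$. Let $\mathcal P(K)$ be the poset of pairs $(\sigma,x)$ with $\sigma\subseteq\N$ finite and inhabited and $x\in K_{\#\sigma-1}$. Here $(\sigma,x)\le(\tau,y)$ if $\sigma\subseteq\tau$ and $x$ is the corresponding face of $y$. Its nerve
\[ \Ner\mathcal P(K)_k=\sum_{\sigma_0\subseteq\dots\subseteq\sigma_k}K_{\#\sigma_k-1} \]
is numerical. It maps to $K$ by restricting along $j\mapsto\max\sigma_j\in\sigma_k$.

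This map is classically a weak equivalence. Indeed, $K\mapsto\Ner\mathcal P(K)$ preserves colimits and monomorphisms, so by induction on skeleta it suffices to consider $K=\Delta^n$. Order $\N\times[n]$ by putting $(a,i)<(b,j)$ if $a<b$ and $i\le j$. This poset is directed and $\mathcal P(\Delta^n)$ is its poset of inhabited finite chains, so both have contractible nerves. By transfer and Proposition \ref{prop:unit}, the map $|\Ner\mathcal P(K)|\to|K|$ is a weak equivalence, and its domain is cofibrant.

That domain is a quotient of the partitioned assembly of pairs $(c,i)$, where $c$ is a $k$-simplex of the nerve and $i\in[k]$, realized by $c$. The equivalence relation is generated by $(c\alpha,i)\sim(c,\alpha(i))$, and so it implies $c(i)=c'(i')$. Conversely, suppose $c(i)=c'(i')$. Removing repetitions from $c$ and $c'$ and passing to the chain of their common elements connects the two pairs in four steps. The chains and operators in these steps are computed from $c$ and $c'$ alone. So the equivalence relation is $\neg\neg$-closed, and the quotient is an assembly.
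\end{proof}

\begin{proposition}\label{prop:finite}
The full subcategory of $\Eff_\infty$ on the objects $|K|$, with $K$ a finite simplicial set, is equivalent to the classical $\infty$-category of finite complexes.
\end{proposition}
\begin{proof}
Let $K$ and $L$ be finite and let $L\to L'$ be a fibrant replacement in $\sEff$. By Proposition \ref{prop:points}, the map $L\to\Gamma L'$ is a classical fibrant replacement. Each $K\times\Delta^n$ is finite and $\Gamma$ preserves finite limits, so $\Map(K,L')$ is the classical function complex from $K$ to $\Gamma L'$. Hence $\Gamma$ is fully faithful on the finite simplicial sets in $\K$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{example}
The object $|\partial\Delta^{n+1}|$ is the assembly on $[n+1]$ in which $v$ is realized by all $j\in[n+1]$ with $j\neq v$. It is an $n$-sphere, and its homotopy groups, computed by maps from spheres in $\Eff_\infty$, are the classical ones. For $n=1$ it is the circle from the introduction.
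\end{example}

\subsection{Discrete reflection}

\begin{proposition}\label{prop:sets}
The category of $0$-truncated objects in $\Eff_\infty$ is equivalent to the category of discrete objects in $\Eff$. For every $X$, the map $X\to X_d$ is the $0$-truncation.
\end{proposition}
\begin{proof}
We have $X_d=\pi_0\Sing X$, so weak equivalences induce isomorphisms on discrete reflections. If $D$ is discrete, then $\Sing D$ is constant. So $D$ is fibrant and $0$-truncated. It is also its own path object, because every map of constant simplicial objects is a fibration. For a cofibrant replacement $X'$ of $X$ we therefore have
\[ \Ho(\Eff)(X,D)\cong\Hom(X',D)\cong\Hom(X'_d,D)\cong\Hom(X_d,D). \]
It remains to show that every $0$-truncated fibrant object $X$ is weakly equivalent to $X_d$. For such an $X$, the inclusion of $\Sing X$ in its free loop space is a weak equivalence. By transfer, so is $\Sing X\to\pi_0\Sing X=\Sing X_d$.
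\end{proof}

\section{Univalent universes}

In this section we show that $\Eff_\infty$ has the structure needed for homotopy type theory (Theorem \ref{thm:universes}). By Theorem \ref{thm:main} we may work in $\K$.

\subsection{$\Pi$-types}

\begin{proposition}\label{prop:pi}
Let $p:B\to A$ and $C\to B$ be fibrations of numerical simplicial sets. Then $\Pi_pC\to A$, computed in the topos $\sEff$, is a fibration with modest domain.
\end{proposition}
\begin{proof}
An $n$-simplex of $\Pi_pC$ consists of a simplex $a\in A_n$ and a computable map $\Delta^n\times_AB\to C$ over $B$. It is realized by $a$ and an index for that map, so $\Pi_pC$ is modest.

It remains to show that $p^*$ preserves trivial cofibrations. It preserves weak equivalences by right properness. Consider the pullback along $p$ of a map $\sum_{t\in P}\partial\Delta^{n(t)}\to\sum_{t\in P}\Delta^{n(t)}$ over $A$, with $P$ partitioned. It is complemented and has a partitioned codomain. Degeneracy in that codomain is decidable, because the operators do not change $t$. So it is cellular by Lemma \ref{lem:cofibrant}, uniformly in the data. As $p^*$ preserves colimits and retracts, it preserves cofibrations.
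\end{proof}

\begin{corollary}\label{cor:lccc}
$\K$ is locally cartesian closed and has finite colimits and a natural numbers object.
\end{corollary}
\begin{proof}
The objects $0$ and $1$ are numerical, and so are double mapping path spaces and double mapping cylinders of numerical Kan complexes. So $\K$ has finite limits and colimits.

For a numerical object $D$ over $A$ we have
\[ \Map_A(D,Q\Pi_pC)\simeq\Map_A(D,\Pi_pC)\cong\Map_B(p^*D,C), \]
since $D$ is cofibrant. Hence $Q\Pi_pC$ is the dependent product in $\K$.

Finally, the constant object $\N$ is a numerical Kan complex and the natural numbers object of $\sEff$. So it satisfies the induction principle for every fibration over every $A\times\N$.
\end{proof}

\subsection{Small fibrations}

All numerical simplicial sets are countable, so we cannot measure their size by cardinality. We use definability instead. Fix an oracle $Z\subseteq\N$.

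\begin{definition}
Let $(Y_x)_{x\in X}$ be a family of subsets of $\N$ indexed by a numerical set. It is \emph{small}, or \emph{$Z$-small}, if there are a $\Sigma^1_1(Z)$ predicate $\sigma$ and a $\Pi^1_1(Z)$ predicate $\pi$ such that
\[ y\in Y_x\iff\sigma(x,y)\iff\pi(x,y)\qquad\text{for all }x\in X\text{ and }y\in\N. \]
A map of numerical simplicial sets is \emph{small} if the family of its fibres, indexed by all simplices of the codomain, is small.
\end{definition}

In other words, the fibres are uniformly hyperarithmetical in $Z$. Nothing is required of the index set. Every map is $Z$-small for a suitable $Z$, namely one which computes its domain, and it remains small for every oracle which computes $Z$.

\begin{lemma}\label{lem:small}\leavevmode
\begin{enumerate}
\item If $Y'_x$ is defined by a fixed arithmetical formula from $x$ and the values at $x$ of finitely many small families, then $(Y'_x)$ is small.
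\item Small maps are closed under pullback and composition, and include the complemented monomorphisms. If $gf$ is small, then so is $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\Sigma^1_1(Z)$ and $\Pi^1_1(Z)$ are closed under conjunction, disjunction and number quantifiers, and negation exchanges them. For (1), we obtain a $\Sigma^1_1(Z)$ definition by replacing positive occurrences of the given families by $\sigma$ and negative ones by $\pi$. The opposite choice gives a $\Pi^1_1(Z)$ definition.

For a composite we use the predicates $\exists y\,(\sigma(x,y)\wedge\sigma'(y,z))$ and $\exists y\,(\pi(x,y)\wedge\pi'(y,z))$. The other claims in (2) hold because all maps involved are computable.
\end{proof}

\begin{proposition}\label{prop:realign}
There is a small fibration $E\to U$ with the following property. Let $A\to B$ be a complemented monomorphism of numerical simplicial sets and $Y\to B$ a small fibration. Then every pullback square from $Y|_A\to A$ to $E\to U$ extends to a pullback square from $Y\to B$.
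\end{proposition}
\begin{proof}
Let $V_n$ be the set of presheaves $Y$ on $\Delta/[n]$ whose values are subsets of $\N$, and whose total object is numerical and is a small fibration over $\Delta^n$. A realizer for $Y$ consists of indices for its operators, for its horn fillers, and for the predicates $\sigma$ and $\pi$. These determine $Y$. Precomposition therefore makes $V$ a modest simplicial object. Over it lies the object $\tilde V$ of pairs $(Y,y)$ with $y\in Y(\mathrm{id})$.

For numerical $B$, a map $B\to V$ is the same thing as a presheaf on the category of simplices of $B$ whose values are subsets of $\N$ and whose total object is a small fibration over $B$. Put $U=QV$ and $E=U\times_V\tilde V$. Then $E\to U$ is a small fibration.

Given $Y$ and a pullback square over $A$, we rename the simplices of $Y$ lying over $A$ as the square prescribes, and leave the others unchanged. This renaming is computable, since $A$ is complemented. It gives a map $B\to V$ which classifies $Y$ and extends $A\to U\to V$. Finally we lift this map to $U$, using that $A\to B$ is a cofibration and $U\to V$ is a trivial fibration.
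\end{proof}

\subsection{Univalence}

\begin{lemma}\label{lem:eep}
Let $i:A\to B$ be a complemented monomorphism of numerical simplicial sets. Let $X\to A$ and $Y\to B$ be small fibrations and $w:X\to i^*Y$ a weak equivalence over $A$. Then $w$ is the restriction of a weak equivalence $X'\to Y$ of small fibrations over $B$.
\end{lemma}
\begin{proof}
Put $X'=Y\times_{i_*i^*Y}i_*X$. For $b\in B_n$ let $A_b\subseteq\Delta^n$ be the preimage of $A$. A simplex of $X'$ over $b$ consists of a simplex $y$ of $Y$ over $b$ and a map $x:A_b\to X$ over $A$ with $wx=y|_{A_b}$.

The finite complex $A_b$ can be computed from $b$, and $x$ is a finite tuple of simplices lying over faces of $b$. So $X'$ is numerical and small over $B$. The same description shows that $X'$ is a geometric construction, once we have a predicate for the complement of $A$.

Classically, $X'\to B$ is a fibration and $X'\to Y$ is a weak equivalence restricting to $w$ \cite[proof of Theorem 3.4.1]{KL}. So the result follows by transfer.
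\end{proof}

\begin{proposition}
$U$ is a numerical Kan complex.
\end{proposition}
\begin{proof}
Let $P$ be the numerical set of all horns in $U$, and let $i:A\to B$ be the sum over $P$ of the corresponding horn inclusions. Let $X\to A$ be the pullback of $E$ along the tautological map $A\to U$. Factor $X\to B$ as an anodyne map $X\to Y$ followed by a fibration, as in Lemma \ref{lem:numfactor}.

The part of $Y$ over $p\in P$ is defined arithmetically from the part of $X$ over $p$, by the observation after that lemma. So $Y\to P$ is small, and hence so is $Y\to B$. The map $X\to i^*Y$ is a weak equivalence by right properness and 2-out-of-3. By Lemma \ref{lem:eep}, $X$ extends to a small fibration over $B$. By Proposition \ref{prop:realign}, the map $A\to U$ extends to $B$, and this extension is an algorithm for filling horns.
\end{proof}

Recall that $E\to U$ is \emph{univalent} if for all $f,g:B\to U$ the space of paths from $f$ to $g$ is canonically equivalent to the space of equivalences $f^*E\to g^*E$ over $B$. Equivalently, the map from $\Map(B,U)$ to the $\infty$-groupoid of objects over $B$ is a monomorphism for every $B$ \cite{GK}.

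\begin{proposition}\label{prop:univalent}
The map $E\to U$ is univalent.
\end{proposition}
\begin{proof}
Let $H\to U\times U$ be the object of maps between two fibres of $E$. By Proposition \ref{prop:pi} it is a fibration and $H$ is modest. Let $\Eq\subseteq H$ consist of the simplices all of whose vertices are, internally, weak equivalences.

Classically, a map between Kan fibrations over a base is a weak equivalence if and only if it is one over each vertex. Moreover, it is one over the source of an edge if and only if it is one over the target. By transfer, $\Eq$ is a union of components of $H$, and a map $B\to H$ factors through $\Eq$ precisely when it classifies a weak equivalence. In particular, $\Eq\to U\times U$ is a fibration.

By Lemma \ref{lem:eep} and Proposition \ref{prop:realign}, the second projection $\Eq\to U$ lifts against all complemented monomorphisms of numerical simplicial sets. Its object of lifting problems is modest and so has a numerical cover. It follows that this projection is a trivial fibration.

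Its section $U\to\Eq$ is therefore a weak equivalence, so that $\Eq$ is a path object for $U$. The paths from $f$ to $g$ are thus the lifts of $(f,g)$ to $\Eq$, and these are the equivalences $f^*E\to g^*E$.
\end{proof}

\subsection{Closure under the type formers}

We now write $E_Z\to U_Z$ to show the dependence on the oracle. We say that a map in $\K$ is \emph{classified by $U_Z$} if it is a pullback of $E_Z\to U_Z$ in the $\infty$-categorical sense. By Proposition \ref{prop:realign} this means that it is equivalent, over its codomain, to a $Z$-small fibration.

\begin{lemma}\label{lem:local}
A map $Y\to A$ in $\K$ is classified by $U_Z$ as soon as its pullback to the numerical set $A_0$ of vertices is.
\end{lemma}
\begin{proof}
Choose an oracle $Z'$ which computes $Z$ and for which $Y\to A$ is classified by a map $A\to U_{Z'}$. Since both universes are univalent, the map $U_Z\to U_{Z'}$ classifying $E_Z$ is a monomorphism in $\K$. Represent its pullback to $A$ by a fibration $T\to A$. Then $T\to T\times_AT$ is a weak equivalence. By the hypothesis and univalence, $A_0\to A$ lifts to $T$. Classically a Kan fibration with these two properties is trivial. So $T\to A$ is trivial by transfer, and $A\to U_{Z'}$ factors through $U_Z$.
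\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{thm:universes}
The $\infty$-category $\Eff_\infty\simeq\K$ is locally cartesian closed and has finite colimits and a natural numbers object. For every $Z\subseteq\N$ it has a univalent universe $U_Z$. The maps classified by $U_Z$ include the equivalences, $0\to1$ and $\N\to1$, and they are closed under composition, diagonals, dependent products and fibrewise pushouts. Every map, and in particular $U_Z\to1$, is classified by $U_{Z'}$ for some $Z'$ which computes $Z$.
\end{theorem}
\begin{proof}
Only the closure properties remain to be shown. Identities, $0\to1$ and $\N\to1$ are small fibrations, and small fibrations compose.

The diagonal of a small fibration $Y\to A$ is represented by its fibrewise path object. A simplex of that object over $a$ is a finite tuple of simplices of $Y$ lying over simplices computed from $a$. So it is small over $A$, and hence over $Y\times_AY$.

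Dependent products and pushouts are stable under pullback, by local cartesian closure. So by Lemma \ref{lem:local} we may assume for these that the base $A$ is a numerical set. The constructions are then carried out for each $a\in A$ separately.

Let $p:B\to A$ and $C\to B$ be small fibrations. The statement that $e$ is an index of a map $\Delta^n\times B_a\to C_a$ over $B_a$ is arithmetical in $B_a$ and $C_a$. So is the statement that two indices give the same map. By the observation after Lemma \ref{lem:numfactor}, the fibre $(Q\Pi_pC)_a$ is then arithmetical in $B_a$ and $C_a$ too. Hence $Q\Pi_pC\to A$ is small by Lemma \ref{lem:small}.

Similarly, the pushout of a span of small fibrations over $A$ is obtained by applying Lemma \ref{lem:numfactor}(1) to its double mapping cylinder. The fibres of the result are arithmetical in those of the span.
\end{proof}

Iterating the last statement gives a cumulative hierarchy of univalent universes, each containing the previous one as an element.

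\begin{corollary}
Church's thesis and Markov's principle hold in $\Eff_\infty$.
\end{corollary}
\begin{proof}
As usual, existence is expressed by propositional truncation \cite{SU}. The two statements are built from $\N$ using finite limits, dependent sums and products, and images. These operations preserve $0$-truncated objects and are determined by the category of such objects. By Proposition \ref{prop:sets} this is the category of discrete objects, where they are computed as in $\Eff$. Both principles hold in $\Eff$ \cite{Hyland}.
\end{proof}

The need for a hierarchy is explained by a counting argument.

\begin{proposition}\label{prop:nouniversal}
There is no fibration in $\Eff$ of which every map $D\to1$ with $D$ a numerical set is a pullback.
\end{proposition}
\begin{proof}
If two global elements of the base of a fibration have a common realizer, then they are the endpoints of a map from $\I$. By right properness their fibres are weakly equivalent. So a fibration has only countably many fibres up to weak equivalence. Weakly equivalent numerical sets are isomorphic, by Proposition \ref{prop:sets}. But there are uncountably many subsets of $\N$, and each is computably isomorphic to only countably many others.
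\end{proof}

\section{Comparison with the model structure on $\Eff_f$}\label{sec:comparison}

In this section we relate our model structure to the one in \cite{FvdB}. To avoid confusion we refer to the fibrations of that paper as \emph{$\I$-fibrations}. They are the maps with the right lifting property with respect to the inclusions
\[ (\{\varepsilon\}\times C)\cup(\I\times A)\subseteq\I\times C\qquad(\varepsilon\in\{0,1\},\ A\subseteq C). \]
The category $\Eff_f$ consists of the $\I$-fibrant objects. For $Y\in\Eff_f$, homotopy with respect to $\I$ is an equivalence relation on maps $X\to Y$, and we write $[X,Y]$ for the set of classes. These are the morphisms of $\Ho(\Eff_f)$ \cite[Sections 3 and 4]{FvdB}.

\begin{proposition}\label{prop:Ifib}
Every $\I$-fibration is a fibration and every $\I$-homotopy equivalence is a weak equivalence. If $X$ is cofibrant and $Y\in\Eff_f$, then $\Ho(\Eff)(X,Y)=[X,Y]$.
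\end{proposition}
\begin{proof}
The object $|\Lambda^n_i|$ is the union of the proper faces of $\nabla^n$ which contain $i$. Define $h:\I\times\nabla^n\to\nabla^n$ by $h(0,v)=i$ and $h(1,v)=v$. This map preserves each of these faces. So it exhibits $|\Lambda^n_i|\subseteq\nabla^n$ as a retract of
\[ (\{0\}\times\nabla^n)\cup(\I\times|\Lambda^n_i|)\subseteq\I\times\nabla^n. \]
This is uniform in $n$ and $i$, so it applies to sums of horn inclusions indexed by any object. Taking the object of lifting problems proves the first claim.

The second holds because the map $\Delta^1\to\Sing\I$ turns $\I$-homotopies into simplicial homotopies. For $Y\in\Eff_f$, the maps $Y\to Y^\I\to Y\times Y$ are an $\I$-homotopy equivalence and an $\I$-fibration \cite[Section 3]{FvdB}. So they form a path object in our sense, which gives the last claim.
\end{proof}

We therefore have a functor $\Ho(\Eff_f)\to\Ho(\Eff)$. Also, since discrete objects are $\I$-fibrant \cite[Section 7.1]{FvdB}, Proposition \ref{prop:nouniversal} shows that there is no universal discrete $\I$-fibration.

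\subsection{Free $\I$-fibrant objects}

For $\varepsilon\in2$ and $\varphi\in\Omega$ put $[\varepsilon,\varphi]=\{j\in\I:j=\varepsilon\vee\varphi\}$. For an object $W$, define
\[ B(W)=\sum_{\varepsilon\in2}\sum_{\varphi\in\Omega}W^{[\varepsilon,\varphi]},\qquad L(W)=\{(\varepsilon,\varphi,u,j)\in B(W)\times\I:j\in[\varepsilon,\varphi]\}. \]
A \emph{filling operation} on $W$ is a map $B(W)\times\I\to W$ which sends $(\varepsilon,\varphi,u,j)\in L(W)$ to $u(j)$.

Write $B^0$, $B^1$ and $B^\top$ for the parts of $B(W)$ where $\varepsilon=0$, where $\varepsilon=1$ and where $\varphi$ holds. Then
\begin{equation}\label{eq:L}
L(W)=(B^0\times\{0\})\cup(B^1\times\{1\})\cup(B^\top\times\I),
\end{equation}
and $L(W)\subseteq B(W)\times\I$ is the generic lifting problem. So $W$ is $\I$-fibrant if and only if it has a filling operation.

Swan \cite{Swan} has shown that W-types with reductions exist in every $\Pi W$-pretopos satisfying the weak choice principle WISC, and in particular in $\Eff$. These are initial algebras for polynomial signatures in which a constructor may be required, under a given condition, to return one of its arguments. Hence for every $X$ there is an initial object $RX$ among the objects equipped with a map from $X$ and a filling operation.

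\begin{lemma}\label{lem:reflect}
For $Y\in\Eff_f$, restriction is a bijection $[RX,Y]\to[X,Y]$.
\end{lemma}
\begin{proof}
Let $p:Y'\to RX$ be an $\I$-fibration, with a lift of $X\to RX$. Lifting $L(Y')\subseteq B(Y')\times\I$ against $p$ gives a filling operation on $Y'$ which is preserved by $p$. By initiality, the given lift extends to a section of $p$. Surjectivity follows by applying this to $RX\times Y\to RX$. Injectivity follows by applying it to the pullback of $Y^\I\to Y\times Y$ along a pair of maps from $RX$.
\end{proof}

Our aim is to show that $X\to RX$ is a weak equivalence. Lemma \ref{lem:acyclic} does not apply, as the arities $[\varepsilon,\varphi]$ involve arbitrary propositions and $RX$ need not be reached in $\omega$ steps. From now on we write $W=RX$, $B=B(W)$, $L=L(W)$ and $G=X+B\times\I$. We let $c:G\to W$ be the structure map.

\begin{lemma}\label{lem:confusion}
Internally, if $a,a'\in G$ and $c(a)=c(a')$, then $a=a'$ or $a\in L$ or $a'\in L$.
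\end{lemma}
\begin{proof}
Let $\Theta$ be the object of subobjects of $G$ which contain $L$. We map $X$ to $W\times\Theta$ by $x\mapsto(c(x),L\cup\{x\})$. Given $(\varepsilon,\varphi,(u,\theta),j)\in B(W\times\Theta)\times\I$, we put $a=(\varepsilon,\varphi,u,j)$ and return
\[ \big(\,c(a),\ L\cup\{a\}\cup\{a':j\in[\varepsilon,\varphi]\wedge a'\in\theta(j)\}\,\big). \]
If $j\in[\varepsilon,\varphi]$, then $a\in L$ and this equals $(u(j),\theta(j))$. So we have a filling operation, and the projection to $W$ preserves it.

By initiality this projection has a structure-preserving section $w\mapsto(w,\theta_w)$. If $c(a)=c(a')$, then $a'\in\theta_{c(a')}=\theta_{c(a)}$. The formula for $\theta_{c(a)}$ now gives the three alternatives.
\end{proof}

\begin{lemma}\label{lem:rank}
There are a uniform sequence of partitioned assemblies $T_m$, uniform maps $d:T_m\to(\Sing G)_m$, and an assignment of ordinal ranks to the elements of the $T_m$, such that the following hold uniformly. Here $t'\prec t$ is the $\neg\neg$-closed relation of having smaller rank.
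\begin{enumerate}
\item The map $cd:T_m\to(\Sing W)_m$ is an epimorphism.
\item Suppose $d(t)=(b,j)\in\Sing(B\times\I)_m$ and $(b\gamma,j')\in(\Sing L)_k$, where $\gamma:[k]\to[m]$. Then $c(b\gamma,j')=cd(t')$ for some $t'\prec t$ in $T_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
We fix presentations of $G$ and $W$, and write $c(a,w)\subseteq\N$ for the functional relation representing $c$. Let $\Val(a,w')\subseteq\N$ represent the relation ``$a=(b,j)$ and $w'=c(b,j')$ for some $(b,j')\in L$''.

By transfinite recursion, let $J_\alpha(w)$ be the set of pairs $\langle n,e\rangle$ for which there is an $a$ with $n\in c(a,w)$ and
\[ e\cdot s\in\bigcup_{\beta<\alpha}J_\beta(w')\qquad\text{for all }w'\text{ and all }s\in\Val(a,w'). \]
The sets $J(w)=\bigcup_\alpha J_\alpha(w)$ form a strict and extensional predicate, and so define a subobject of $W$. It contains $X$ and is closed under the filling operation, closure being realized by pairing. By initiality it is all of $W$. Thus there is an algorithm taking elements of $[w\sim w]$ to elements of $J(w)$.

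Let $T_m$ consist of the tuples $t=(r,w_0,\dots,w_m)$ with $r=\langle n,e\rangle\in\bigcap_lJ(w_l)$, realized by $r$. Let $\alpha_l$ be least with $r\in J_{\alpha_l}(w_l)$, and choose an element $a_l$ witnessing this. We give $t$ the rank $\max_l\alpha_l$ and put $d(t)=(a_0,\dots,a_m)$. A common realizer for the $a_l$ is computed from $n$, and $cd(t)=(w_0,\dots,w_m)$. So the algorithm above proves (1).

For (2), let $(w'_0,\dots,w'_k)$ represent $c(b\gamma,j')$. From realizers for the premises we compute a single number $s$ lying in $\Val(a_{\gamma(l)},w'_l)$ for all $l\le k$. Then $t'=(e\cdot s,w'_0,\dots,w'_k)$ is as required.
\end{proof}

\begin{proposition}\label{prop:replacement}
The map $X\to RX$ is a weak equivalence.
\end{proposition}
\begin{proof}
We apply Theorem \ref{thm:transfer} to the structure consisting of the $T_m$ and the singular complexes of $X$, $W$, $\I$, $L$, $B$, $B^0$, $B^1$ and $B^\top$. As axioms we take the evident structural ones, the decomposition $B=B^0+B^1$, equation \eqref{eq:L}, Lemmas \ref{lem:confusion} and \ref{lem:rank}, and the contractibility of $\Sing\I$. Those which were stated in $\Eff$ pass to singular complexes by Proposition \ref{prop:points}.

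Consider a model in $\Sets$ with a homomorphism to the global elements of this structure. We denote its simplicial sets by $X',W',I',L',B'$. Because of the homomorphism, $\prec$ is well-founded in this model. We have to show that $X'\to W'$ is a weak equivalence.

We define increasing chains of subcomplexes $B_\alpha\subseteq B'$ and $W_\alpha\subseteq W'$ by
\begin{align*}
W_\alpha&=c(X'+B_\alpha\times I'),\\
B_{\alpha+1}&=\{b: c(b\gamma,j')\in W_\alpha\text{ whenever }(b\gamma,j')\in L'\},
\end{align*}
starting from $B_0=\emptyset$ and taking unions at limit stages. The map $c$ is injective outside $L'$, so $W_0\cong X'$. It sends
\[ M_\alpha=(B_\alpha\times I')\cup\big(L'\cap(B_{\alpha+1}\times I')\big) \]
into $W_\alpha$. It follows by induction that every simplex of $W_\alpha$ is the image of a simplex of $X'+B_\alpha\times I'$ outside $L'$. Hence $c$ maps the complement of $M_\alpha$ in $B_{\alpha+1}\times I'$ bijectively onto the complement of $W_\alpha$ in $W_{\alpha+1}$.

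This means that $W_\alpha\to W_{\alpha+1}$ is a pushout of $M_\alpha\to B_{\alpha+1}\times I'$. By \eqref{eq:L} the latter is a sum of two Leibniz products of an inclusion with an endpoint $\{\varepsilon\}\to I'$. So it is a monic weak equivalence, and therefore so is every map $X'\to W_\alpha$.

Finally, take $\alpha$ with $B_{\alpha+1}=B_\alpha$. We show by induction on $\prec$ that $cd(t)\in W_\alpha$ for all $t$. This is clear if $d(t)\in X'$. If $d(t)=(b,j)$, then Lemma \ref{lem:rank}(2) and the induction hypothesis give $b\in B_{\alpha+1}=B_\alpha$. By Lemma \ref{lem:rank}(1) we conclude that $W_\alpha=W'$.
\end{proof}

\subsection{The two homotopy categories}

To tell the two homotopy theories apart we use the coequalizer $O$ of the identity and the twist $\tau:\I\to\I$. Quotients of this kind were used by Buchholtz and Sattler to show that certain cubical models do not present spaces (see the introduction of \cite{CS}).

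\begin{lemma}\label{lem:null}
If $X$ is an assembly, then every map $O\to RX$ is $\I$-homotopic to a constant map.
\end{lemma}
\begin{proof}
A map $O\to W$ is a map $s:\I\to W$ with $s\tau=s$. Within a given homotopy class, choose $s$ and $t\in T_1$ with $s=cd(t)$ so that the rank of $t$ is least.

Suppose $d(t)=(b,j):\I\to B\times\I$. We apply Lemma \ref{lem:confusion} and Proposition \ref{prop:points} to $(b,j)$ and $(b,j)\tau$. Either $(b,j)$ factors through $L$, or $(b,j)\tau=(b,j)$. In the first case Lemma \ref{lem:rank}(2) presents $s$ with a smaller rank. In the second case $j$ is constant and $b$ factors through $O$. The component $\varepsilon$ of $b$ is constant as well, and $c(b,-):O\times\I\to W$ shows that $s$ is homotopic to $c(b,\varepsilon)$. Again this map has a presentation of smaller rank. Both cases contradict minimality.

So $s$ factors through $X\to W$, which is monic by Lemma \ref{lem:confusion}. A map from $\I$ to an assembly which is invariant under $\tau$ is constant.
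\end{proof}

\begin{theorem}\label{thm:comparison}
The functor $\Ho(\Eff_f)\to\Ho(\Eff)$ has a fully faithful left adjoint, which sends a cofibrant object $X$ to $RX$. It is not an equivalence.
\end{theorem}
\begin{proof}
For cofibrant $X$ and $Y\in\Eff_f$, Lemma \ref{lem:reflect} and Proposition \ref{prop:Ifib} give
\[ \Ho(\Eff_f)(RX,Y)\cong[X,Y]\cong\Ho(\Eff)(X,Y), \]
naturally in $Y$. So the left adjoint exists. Its unit $X\to RX$ is invertible by Proposition \ref{prop:replacement}, and hence it is fully faithful.

By Proposition \ref{prop:assemblies} there is a weak equivalence $X\to RO$ from a cofibrant assembly. It extends to a weak equivalence $h:RX\to RO$. If $h$ had an $\I$-homotopy inverse, then the weak equivalence $O\to RO$ would be homotopic to a constant map, by Lemma \ref{lem:null}. Then $\Gamma\Sing O$ would be contractible. But $\Gamma\Sing O$ is the quotient of the contractible complex $\Gamma\Sing\I$ by a free involution, so its fundamental group has order two. Hence the functor does not reflect isomorphisms.
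\end{proof}

\begin{corollary}
The homotopy category of numerical Kan complexes, and hence the classical homotopy category of finite complexes, is a full subcategory of $\Ho(\Eff_f)$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:main} and \ref{thm:comparison} with Proposition \ref{prop:finite}.
\end{proof}

In particular, $\Eff_f$ has objects with non-trivial homotopy in every dimension.

\section{Conclusions and future research directions}

\subsection{Summary}

We have given the effective topos a model structure and shown that it presents the homotopy theory of numerical Kan complexes. The homotopy type of an object is its simplicial set of realizers, every such type occurs among the assemblies, and the sets are the discrete objects. This homotopy theory has dependent products, pushouts and a hierarchy of univalent universes, and it satisfies Church's thesis. Its homotopy category is both a localisation and a proper coreflective subcategory of that of Frumin and Van den Berg.

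\subsection{Future research questions}

We have not described all of $\Ho(\Eff_f)$. The object $O$ suggests that the remaining homotopy types carry isotropy, as in equivariant homotopy theory, and it would be interesting to have a complete set of invariants for them. We also do not claim that the left adjoint in Theorem \ref{thm:comparison} preserves dependent products or universes.

Our type formers were constructed on numerical Kan complexes and reach $\Eff$ through an equivalence of $\infty$-categories. One may ask whether some full subcategory of $\Eff$ supports a strict model of type theory with the same homotopy theory.

Proposition \ref{prop:nouniversal} shows that no fibration collects all the discrete objects. This leaves room for a fibrewise theory, in which the base is not itself treated as a homotopy type. We expect such a theory to restore impredicativity, and to be closely related to the discrete types of \cite{AAB}.

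Finally, we have used that realizers are natural numbers, for decidable equality and for our notion of smallness. We expect that this can be avoided. For function realizability the result should be a homotopy theory of Kan complexes built from subspaces of Baire space.

\end{document}
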